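\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Injectivity sets for twisted spherical means]{Sets of injectivity for twisted spherical means from the apolar inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue, for twisted spherical means, of the Agranovsky--Quinto theorem. If $f\in L^p(\C)$ is nonzero and $p<\infty$, then the centers at which all twisted means of $f$ vanish form either a discrete set, or a finite set together with finitely many concentric circles, whose radii we determine. In particular every Coxeter system of lines is a set of injectivity, which answers a question of R. K. Srivastava.

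In $\C^n$ we show that a real analytic hypersurface of non-injectivity is algebraic. Under a nondegeneracy condition on its leading term, such hypersurfaces are exactly those lying in a translate of the zero set of a complex Hermite polynomial. For rapidly decreasing functions the same criterion holds for all cones and in all degrees up to three, and it fails for a degenerate quartic.
\end{abstract}

\maketitle

\section{Introduction}

For $z,w\in\C^n$ we write $z\cdot w=z_1w_1+\cdots+z_nw_n$, and we let $\mu_r$ be the normalized surface measure on the sphere $|\zeta|=r$. The \emph{twisted spherical means} of a locally integrable function $f$ on $\C^n$ are
\[
f\times\mu_r(z)=\int f(z-\zeta)\,e^{i\im(\bar z\cdot\zeta)}\,d\mu_r(\zeta).
\]
They arise from spherical means on the Heisenberg group by a Fourier transform in the central variable, cf. \cite{Than98}. The customary phase is $\frac12\im(z\cdot\bar\zeta)$; one passes to ours by replacing $f(z)$ with $\overline{f(\sqrt2\,z)}$. We call $f$ \emph{rapidly decreasing} if $(1+|z|)^Nf\in L^1$ for every $N$.

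\begin{definition}
Let $S(f)$ be the set of all $z$ such that $f\times\mu_r(z)=0$ for almost every $r>0$. A set $S\subset\C^n$ is a \emph{set of injectivity} for a class of functions if the only $f$ in that class with $S\subset S(f)$ is $f=0$.
\end{definition}

For ordinary spherical means of compactly supported functions in the plane, Agranovsky and Quinto \cite{AgQu96} proved that injectivity fails precisely on the subsets of a Coxeter system of lines (concurrent lines forming equal angles) augmented by a finite set. They conjectured that in higher dimensions the Coxeter systems should be replaced by translates of zero sets of homogeneous harmonic polynomials. The corresponding question for twisted means was put forward by Srivastava, cf. \cite{Sri11,Sri12}:

\vskip .2 cm

{\bf Problem:} {\em Describe the geometry of the sets $S(f)$. In particular, is a Coxeter system with an odd number of lines a set of injectivity for the twisted spherical means?}

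\vskip .2 cm

Earlier results concern particular families of sets. Agranovsky and Rawat \cite{AgRa99} treated boundaries of bounded domains, and Narayanan and Thangavelu \cite{NaTh01} treated spheres, in both cases for functions with Gaussian decay. Srivastava proved injectivity in $L^p(\C)$, $1\le p\le2$, for Coxeter systems with an even number of lines, and for a single line when the spectral projections of $f$ are polynomials times a Gaussian \cite{Sri11}. He also studied Coxeter systems of planes \cite{Sri12} and non-harmonic cones \cite{Sri13}. The Landau eigenfunctions vanishing on a circle were analyzed in \cite{BHLR22}, in connection with $\delta$-interactions.

In the plane we solve the problem for all non-discrete sets. As usual, $L_m^\alpha$ denotes a Laguerre polynomial.

\begin{theorem}\label{plane}
Let $1\le p<\infty$ and let $f\in L^p(\C)$ be nonzero. Then either $S(f)$ has no limit point in $\C$, or $S(f)$ is the union of a finite set and finitely many concentric circles. The radius $r$ of each circle satisfies
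\begin{equation}\label{radii}
L_m^\alpha(r^2)=0\quad\text{for some integers } m\ge1,\ \alpha\ge0 .
\end{equation}
Conversely, every circle whose radius satisfies (\ref{radii}) lies in $S(f)$ for some nonzero Schwartz function $f$.
\end{theorem}

Thus every arc is a set of injectivity for $L^p(\C)$, unless it lies on a circle with one of countably many radii. This applies to every line segment, and hence to every Coxeter system. The restriction $p<\infty$ is needed, cf. Example \ref{lineex}.

To state the result in higher dimensions we regard $\bar z$ as an independent variable $w$. For an entire function $u$ on $\C^n\times\C^n$ we set
\[
u^\dagger(z,w)=\overline{u(\bar w,\bar z)},\qquad Z(u)=\{z\in\C^n:u(z,\bar z)=0\}.
\]
A polynomial $\psi$ is \emph{Hermitian} if $\psi^\dagger=\psi$. It then has the same degree $d$ in $z$ as in $w$, and
\[
\psi=\sum_{0\le i,j\le d}\psi_{i,j},
\]
where $\psi_{i,j}$ is homogeneous of degree $i$ in $z$ and of degree $j$ in $w$. We call $d$ the \emph{partial degree} and $\psi_{d,d}$ the \emph{leading term}, although the latter may be zero. The leading term is \emph{nondegenerate} if for some $\theta\in\C^n$ the $n$ polynomials $\partial_{w_j}\psi_{d,d}(\theta,\cdot)$ are linearly independent.

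By a \emph{hypersurface} we mean a connected real analytic hypersurface $M\subset\C^n$, which may be arbitrarily small. If $M$ lies in the zero set of a nonzero polynomial, we call it \emph{algebraic}. In that case $M\subset Z(\psi)$ for an irreducible $\psi$, and $\psi$ is unique up to a constant factor, since it vanishes on the complexification of $M$. By uniqueness $\psi$ can be taken Hermitian, and we call it the \emph{defining polynomial} of $M$.

Finally, let $D=\partial_z\cdot\partial_w$. A \emph{complex Hermite polynomial} is one of the form $H=e^{-D}P$, where $P\ne0$ is a polynomial that is homogeneous in $z$ and homogeneous in $w$. A \emph{Hermite set} is a translate of $Z(H)$.

\vskip .2 cm

Our main result in arbitrary dimension reads as follows.

\begin{theorem}\label{main}
Let $M\subset\C^n$ be a hypersurface and let $1\le p\le\infty$.

1) If $M$ is not algebraic, then it is a set of injectivity for $L^p(\C^n)$.

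2) If $M$ is algebraic and the leading term of its defining polynomial is zero, then $M$ is a set of injectivity for the rapidly decreasing functions. This is the case whenever the defining polynomial has odd total degree.

3) If $M$ is algebraic and the leading term of its defining polynomial is nondegenerate, then $M$ fails to be a set of injectivity for $L^p(\C^n)$ if and only if it is contained in a Hermite set.
\end{theorem}

For rapidly decreasing functions, the criterion in 3) also holds for all cones and for all hypersurfaces of degree at most three, cf. Theorem \ref{lowdeg}. It is false for a certain quartic in $\C^2$, cf. Example \ref{quartic}, so nondegeneracy cannot simply be dropped. We do not classify the remaining degenerate hypersurfaces, nor the discrete subsets of the plane.

The method comes from the study of Fischer decompositions. Aldaz and Render \cite{AlRe24} control the quotient of an entire function by a polynomial using two facts about the apolar inner product: the orthogonality that results from the duality between multiplication and differentiation, and lower bounds of Bombieri type for the norm of a product. We use the same two facts to obtain rigidity instead of existence. Each spectral projection of $f$ turns out to be divisible by the defining polynomial of $M$. The lower bound keeps the quotient in the Fock space, and orthogonality then forces the infinitesimal rotation of $M$ about a suitable center to vanish (Proposition \ref{key}). This last step is related to the argument of Brelot and Choquet \cite{BrCh55} that a harmonic polynomial has no nonconstant nonnegative factor. The center is found from the growth of the projection at infinity. In the plane, that growth analysis already gives the full result.

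\section{Basic properties of the apolar inner product and the Landau levels}

The apolar norm of an entire function $g=\sum c_\alpha z^\alpha$ on $\C^N$ is given by
\[
\|g\|_a^2=\sum_\alpha\alpha!\,|c_\alpha|^2=\pi^{-N}\int_{\C^N}|g(z)|^2e^{-|z|^2}\,dA(z)\in[0,\infty],
\]
where $dA$ is Lebesgue measure, cf. \cite{Barg61}. Let $\cS(\C^N)$ be the space of entire functions $g$ such that $\|Pg\|_a<\infty$ for all polynomials $P$. It is closed under differentiation, because $\|\partial_jg\|_a\le\|z_jg\|_a$.

The next inequality of Bombieri type goes back to Newman and Shapiro \cite{NeSh66}. Its proof is short, so we give it.

\begin{lemma}\label{division}
For each polynomial $P\ne0$ on $\C^N$ there is a $c>0$ such that $\|Pg\|_a\ge c\|g\|_a$ for all entire $g$. Hence, if $g$ is entire and $Pg\in\cS(\C^N)$, then $g\in\cS(\C^N)$.
\end{lemma}

\begin{proof}
Let $N=1$. Comparing coefficients gives $\|zg\|_a\ge\|g\|_a$. The map $g\mapsto e^{-\bar bz-|b|^2/2}g(z+b)$ preserves the norm, so $\|(z-b)g\|_a\ge\|g\|_a$ for every $b\in\C$. Factoring, we get $\|Pg\|_a\ge\|g\|_a$ for every monic $P$. For general $N$, a unitary change of variables makes $P$ a nonzero constant times a polynomial that is monic in $z_1$, and we integrate in $z_1$ first. For the last assertion, apply the inequality to $Qg$, where $Q$ is any polynomial.
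\end{proof}

For $k\ge0$, the $k$-th \emph{Landau level} $\cL_k$ consists of the functions
\begin{equation}\label{level}
u(z,w)=\sum_{|\alpha|=k}(w-\partial_z)^\alpha F_\alpha(z)=e^{-D}\sum_{|\alpha|=k}F_\alpha(z)w^\alpha,
\end{equation}
with $F_\alpha$ entire. No growth condition is imposed. Comparing the components that are homogeneous in $w$, one sees that $\cL_k$ is exactly the space of entire functions which are polynomials in $w$ and satisfy
\[
\cN u=ku,\qquad\text{where } \cN=w\cdot\partial_w-D .
\]
The operator $\cN$ commutes with the substitutions $(z,w)\mapsto(gz,\bar gw)$ for unitary $g$, with each $\partial_{z_j}$, and with
\[
R=z\cdot\partial_z-w\cdot\partial_w .
\]
It also commutes with the \emph{magnetic translations}
\[
\tau_bu(z,w)=e^{-\bar b\cdot z}u(z+b,w+\bar b),\qquad b\in\C^n .
\]
These replace $F_\alpha(z)$ with $e^{-\bar b\cdot z}F_\alpha(z+b)$, and $Z(u)$ with $Z(u)-b$. If we write $\tilde u(z)=e^{-|z|^2/2}u(z,\bar z)$, then
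\begin{equation}\label{magnetic}
\tilde u(z+b)=e^{-|b|^2/2+i\im(\bar b\cdot z)}\,\widetilde{\tau_bu}(z).
\end{equation}

Let $\cS_m$ be the space of functions in $\cS(\C^{2n})$ that are polynomials of degree at most $m$ in $w$, with $\cS_{-1}=\{0\}$. Equivalently, $\cS_m$ consists of the sums $\sum_{|\beta|\le m}g_\beta(z)w^\beta$ with $g_\beta\in\cS(\C^n)$. It is preserved by $\tau_b$, $\partial_{z_j}$ and $R$. On $\bigcup_m\cS_m$ we use the inner product
\[
(g,h)=\pi^{-n}\int_{\C^n}g(z,\bar z)\,\overline{h(z,\bar z)}\,e^{-|z|^2}\,dA(z),
\]
which is the apolar inner product when $m=0$. It is definite, since an entire function vanishing on $\{w=\bar z\}$ is zero. For every polynomial $\chi$ we have
\begin{equation}\label{adjoint}
(\chi g,h)=(g,\chi^\dagger h),\qquad ((w_j-\partial_{z_j})g,h)=(g,\partial_{w_j}h),
\end{equation}
the second identity being an integration by parts. Applying it $k$ times to (\ref{level}) yields
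\begin{equation}\label{orth}
(u,h)=0\qquad\text{for all } u\in\cL_k\cap\cS_k,\ h\in\cS_{k-1}.
\end{equation}

The link with twisted means is well known, cf. \cite{Than98}. We record it in the form needed below.

\begin{proposition}\label{link}
Let $1\le p\le\infty$, let $0\ne f\in L^p(\C^n)$, and define
\[
u_k(z,w)=\int f(\zeta)\,L_k^{n-1}\big((z-\zeta)\cdot(w-\bar\zeta)\big)\,e^{z\cdot\bar\zeta-|\zeta|^2/2}\,dA(\zeta).
\]

1) We have $u_k\in\cL_k$ and $\tilde u_k\in L^p$, and the coefficients of $u_k$ in (\ref{level}) satisfy $|F_\alpha(z)|\le Ce^{|z|^2/2}$. If $f$ is rapidly decreasing, then $u_k\in\cS_k$.

2) We have $S(f)=\bigcap_kZ(u_k)$, and $u_k\ne0$ for some $k$.

3) Conversely, $Z(u)\subset S(\tilde u)$ for every $u\in\cL_k$. In particular, every Hermite set lies in $S(f)$ for some nonzero Schwartz function $f$.
\end{proposition}

\begin{proof}
Let $\phi$ be entire and $s=(z-\zeta)\cdot(w-\bar\zeta)$. Direct differentiation gives
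\begin{equation}\label{laguerre}
\cN\big(\phi(s)e^{z\cdot\bar\zeta}\big)=-\big(s\phi''(s)+(n-s)\phi'(s)\big)e^{z\cdot\bar\zeta}.
\end{equation}
By Laguerre's differential equation, $u_k\in\cL_k$. The terms of degree $k$ in $w$ are given by
\[
F_\alpha(z)=\frac{(-1)^k}{\alpha!}\int f(\zeta)(z-\zeta)^\alpha e^{z\cdot\bar\zeta-|\zeta|^2/2}\,dA(\zeta),
\]
and the exponential has modulus $e^{|z|^2/2-|z-\zeta|^2/2}$. So $|\tilde u_k|$ and $e^{-|z|^2/2}|F_\alpha|$ are bounded by the convolution of $|f|$ with a Gaussian. This proves 1).

Substituting $z-\zeta$ for $\zeta$ and using polar coordinates, we get
\[
\tilde u_k(z)=c_n\int_0^\infty L_k^{n-1}(r^2)\,g_z(r)\,dr,\qquad g_z(r)=r^{2n-1}e^{-r^2/2}f\times\mu_r(z).
\]
Thus $z\in\bigcap Z(u_k)$ if and only if all even moments of $g_z$ vanish. The cosine transform of $g_z$ is entire, so this happens if and only if $g_z=0$ almost everywhere. If all the $u_k$ were zero we would have $S(f)=\C^n$, and then $f=0$ by the Lebesgue differentiation theorem. This proves 2).

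For 3), let $b\in Z(u)$. By (\ref{magnetic}), $\tilde u\times\mu_r(b)$ is a multiple of the mean of $\tau_bu(\zeta,\bar\zeta)$ over $|\zeta|=r$. The average of $\tau_bu$ over the unitary group lies in $\cL_k$ and has the form $\phi(z\cdot w)$, with $\phi$ entire and $\phi(0)=0$. By (\ref{laguerre}), $\phi$ solves Laguerre's equation, so $\phi=0$. Finally, a complex Hermite polynomial $H$ belongs to some $\cL_k$, and we take $u=\tau_{-b}H$ to obtain the set $b+Z(H)$.
\end{proof}

\section{Hermitian divisors of Landau eigenfunctions}

The first observation is that $u\in\cL_k$ is a polynomial in $w$, while $u^\dagger$ is a polynomial in $z$. This makes their common factors algebraic. For the facts on analytic sets used here we refer to \cite{Chir89}.

\begin{proposition}\label{algebraic}
Let $0\ne u\in\cL_k$. Then
\[
Z(u)=Z(\psi_1)\cup\dots\cup Z(\psi_m)\cup V,\qquad 0\le m\le k,
\]
where the $\psi_i$ are irreducible Hermitian polynomials dividing $u$, and $V=\{z:(z,\bar z)\in W\}$ for an analytic set $W\subset\C^{2n}$ of codimension at least two. If $u$ is a polynomial, then $W$ is algebraic. Every hypersurface contained in $Z(u)$ is contained in some $Z(\psi_i)$.
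\end{proposition}

\begin{proof}
The analytic set $A=\{u=u^\dagger=0\}$ is invariant under the involution $\iota(z,w)=(\bar w,\bar z)$, and $Z(u)=\{z:(z,\bar z)\in A\}$. Let $C$ be an irreducible component of $A$ of codimension one. It is a component of both $\{u=0\}$ and $\{u^\dagger=0\}$.

Homogenizing $u$ in $w$, we obtain an analytic subset of $\C^n\times\PP^n$, and the closure of $C$ in $\C^n\times\PP^n$ is one of its components. Using $u^\dagger$ we see likewise that the closure of $C$ in $\PP^n\times\C^n$ is analytic. These two open sets cover $\PP^n\times\PP^n$, except for the product of the hyperplanes at infinity. That product has dimension $2n-2<\dim C$. By the Remmert--Stein theorem the closure of $C$ in $\PP^n\times\PP^n$ is analytic, and by Chow's theorem it is algebraic. Hence $C=\{\psi=0\}$ for an irreducible polynomial $\psi$, which divides $u$.

If $\iota C=C$, then $\psi$ can be normalized to be Hermitian, and so it has positive degree in $w$. Now if a polynomial of degree $d$ in $w$ divides $u$, the quotient is a polynomial of degree $k-d$ in $w$, as one sees by fixing a generic $z$. It follows that at most $k$ components satisfy $\iota C=C$.

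If $\iota C\ne C$, then the points $(z,\bar z)$ of $C$ lie in $C\cap\iota C$. Let $W$ be the union of these intersections and of the components of $A$ of codimension at least two. The union is locally finite, so $W$ is analytic, and it is algebraic when $u$ is a polynomial.

Finally, suppose that a hypersurface $M\subset Z(u)$ lies in no $Z(\psi_i)$. Then an open piece of $M$ lies in $V$. Its complexification has dimension $2n-1$ and lies in $W$, which is impossible.
\end{proof}

The next result is where the apolar inner product is used.

\begin{proposition}\label{key}
Let $0\ne u\in\cL_k\cap\cS_k$ be divisible by a Hermitian polynomial $\psi$ of partial degree $d\ge1$.

1) The leading term $\psi_{d,d}$ is not zero.

2) Let $X=R$, or let $X=v\cdot\partial_z$ with $v\in\C^n$. If $X\psi$ has degree less than $d$ in $z$ and degree less than $d$ in $w$, then $X\psi=0$.
\end{proposition}

\begin{proof}
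Write $u=\psi q$. By Lemma \ref{division} in $\C^{2n}$, we have $q\in\cS_{k-d}$.

Suppose that $\psi_{d,d}=0$, and set
\[
\chi=\sum_{j<d}\psi_{d,j}+\frac12\sum_{i,j<d}\psi_{i,j}.
\]
Then $\psi=\chi+\chi^\dagger$, and $\chi$ has degree less than $d$ in $w$. So $\chi q\in\cS_{k-1}$, and $(u,\chi q)=0$ by (\ref{orth}). Since $\psi$ is Hermitian, (\ref{adjoint}) gives
\[
(u,\chi^\dagger q)=(\chi\psi q,q)=(\chi q,u)=0 .
\]
Adding, we get $(u,u)=0$, a contradiction.

For 2), put $\chi=X\psi$. Then $Xu\in\cL_k\cap\cS_k$, $Xq\in\cS_{k-d}$, and
\[
Xu=\chi q+\psi Xq .
\]
Pairing with $\chi q$ and using (\ref{adjoint}), we obtain
\[
(\chi q,\chi q)=(Xu,\chi q)-(\psi Xq,\chi q)=(Xu,\chi q)-(\chi^\dagger Xq,u).
\]
By hypothesis both $\chi$ and $\chi^\dagger$ have degree less than $d$ in $w$. Thus $\chi q$ and $\chi^\dagger Xq$ belong to $\cS_{k-1}$, and both terms on the right vanish by (\ref{orth}). Hence $\chi q=0$, so $\chi=0$.
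\end{proof}

\begin{lemma}\label{circular}
Let $0\ne u\in\cL_k$ be divisible by a polynomial $\psi$ with $R\psi=0$. For $l\ge0$, let $U_l$ be the part of $\sum F_\alpha(z)w^\alpha$ that is homogeneous of degree $l$ in $z$. Then $Z(\psi)\subset Z(e^{-D}U_l)$ for every $l$. In particular, $Z(\psi)$ lies in a Hermite set.
\end{lemma}

\begin{proof}
The set $Z(\psi)$ is invariant under $z\mapsto e^{it}z$, and
\[
u(e^{it}z,e^{-it}w)=\sum_le^{i(l-k)t}\,(e^{-D}U_l)(z,w).
\]
For $z\in Z(\psi)$ and $w=\bar z$ the left side vanishes for all $t$, so all its Fourier coefficients vanish. Some $U_l$ is nonzero.
\end{proof}

\section{Observations on nondegeneracy and Hermite sets}

When $n=1$ every nonzero leading term is nondegenerate. When $n\ge2$ a leading term with $d=1$ is always degenerate, whereas for each $d\ge2$ the term $\sum_j(z_jw_j)^d$ is nondegenerate, and hence so is a generic one. For instance, part 3) of Theorem \ref{main} concerns Hermite sets such as
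\[
(|z_1|^2-2)^2+(|z_2|^2-2)^2=4,
\]
which comes from $P=(z_1w_1)^2+(z_2w_2)^2$. In two important cases no hypothesis on the leading term is required.

\begin{theorem}\label{lowdeg}
Let $M$ be a hypersurface which is either algebraic of total degree at most three, or invariant under all dilations with some fixed center. Then $M$ fails to be a set of injectivity for the rapidly decreasing functions if and only if it is contained in a Hermite set.
\end{theorem}

\begin{proof}
Sufficiency is part 3) of Proposition \ref{link}. Suppose that $M\subset S(f)$ with $f\ne0$ rapidly decreasing. By Propositions \ref{link} and \ref{algebraic}, $M$ is algebraic and its defining polynomial $\psi$ divides some nonzero $u\in\cL_k\cap\cS_k$. By Proposition \ref{key} we have $\psi_{d,d}\ne0$, so $\psi$ has total degree $2d$. In view of Lemma \ref{circular}, it is enough to arrange $R\psi=0$ by a magnetic translation.

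If $M$ is invariant under dilations, move their center to the origin. Then $\psi$ is homogeneous, by the uniqueness of the defining polynomial. Hence $\psi=\psi_{d,d}$ and $R\psi=0$.

If the total degree is at most three, then $d=1$ and
\[
\psi=z\cdot Aw+\beta\cdot z+\bar\beta\cdot w+\gamma
\]
with a Hermitian matrix $A$. If $A^Tv=0$, then $v\cdot\partial_z\psi$ is the constant $\beta\cdot v$, which is zero by Proposition \ref{key}. Therefore $\beta=-A\bar b$ for some $b$. The Hermitian polynomial $\psi(z+b,w+\bar b)$ has no linear terms, so it is annihilated by $R$.
\end{proof}

The proof shows that a real cone can fail to be a set of injectivity for rapidly decreasing functions only if $Z(\psi)$ is a complex cone. The bound on the degree is sharp.

\begin{example}\label{quartic}
{\rm Let $n=2$, $B=z_1w_1-z_2w_2$ and $E=e^{z_1z_2/2}$. Then
\[
D(B^2E)=2(z\cdot w)E,\quad D(w_1w_2E)=\tfrac12(z\cdot w)E,\quad D((z\cdot w)E)=(2+z_1z_2)E .
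\]
Hence $u=e^{-D}\big((3B^2+4w_1w_2)E\big)\in\cL_2$ equals $\psi E$, where
\[
\psi=3B^2+4z_1z_2+4w_1w_2-8\,z\cdot w+8
\]
is Hermitian. Since $|E|\le e^{|z|^2/4}$, the function $\tilde u$ belongs to the Schwartz class. By Proposition \ref{link}, the quartic
\[
3(|z_1|^2-|z_2|^2)^2=8\big(|z|^2-\re(z_1z_2)-1\big)
\]
lies in $S(\tilde u)$. It contains hypersurfaces, because $\psi(z,\bar z)$ is positive at $0$ and negative at $(2,2)$.

The polynomial $\psi$ is irreducible. Indeed, $\psi(0,w)=4w_1w_2+8$ is irreducible of degree two, so in any factorization one factor is independent of $w$. That factor divides the coefficients $3z_1^2$ and $3z_2^2$ of $w_1^2$ and $w_2^2$.

Suppose that a hypersurface in $Z(\psi)$ were contained in a Hermite set $b+Z(H)$. Then $\psi(z+b,w+\bar b)$ would divide $H$. The maps $(z,w)\mapsto(e^{it}z,e^{-it}w)$ multiply $H$ by constants, so by continuity they do the same to each irreducible factor of $H$. They fix the leading term $3B^2$, so they would fix $\psi(z+b,w+\bar b)$. Comparing the terms of degree two in $z$ gives
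\[
3\big(B(z,w)+B(z,\bar b)\big)^2+4z_1z_2=3B(z,w)^2 .
\]
The terms linear in $w$ force $B(z,\bar b)=0$, and then $z_1z_2=0$, which is absurd.}
\end{example}

\begin{example}\label{lineex}
{\rm Let $n=1$ and $u=(w-\partial_z)e^{z^2/2}=(w-z)e^{z^2/2}$. With $z=x+iy$, the function $\tilde u=-2iy\,e^{-y^2+ixy}$ is bounded, and $\R\subset S(\tilde u)$. So Theorem \ref{plane} and part 2) of Theorem \ref{main} fail for bounded functions.}
\end{example}

\section{A special case: when $n=1$ only circles and lines occur}

In this section $u=(w-\partial_z)^kF$, and we assume nothing about the growth of $F$. We use the main result of Wiman--Valiron theory, cf. \cite{Haym74}: \emph{if $F$ is a transcendental entire function, then there are points $z_j\to\infty$ with $F(z_j)\ne0$, and numbers $\lambda_j$ with $|\lambda_jz_j|\to\infty$, such that}
\begin{equation}\label{WV}
F^{(l)}(z_j)/F(z_j)=\lambda_j^l\,(1+o(1))\qquad\text{\emph{for each fixed} } l .
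\end{equation}

We also need a remark about an algebraic function of $z$, whose values for large $z$ are given by Puiseux series.

\vskip .2 cm

$(*)$ {\em If all its values at points $z_j\to\infty$ are $\lambda_j(1+o(1))$, with $\lambda_j\ne0$, then there are a constant $c\ne0$ and an integer $\alpha$ such that all its values are $cz^\alpha(1+o(1))$ as $z\to\infty$.}

\vskip .2 cm

Indeed, the ratio of any two values at $z_j$ tends to $1$, so all the series have the same leading exponent. If that exponent were not an integer, two determinations of one series would have a ratio tending to a root of unity other than $1$. So the exponent is an integer, and the leading coefficients agree.

\begin{theorem}\label{curves}
Let $n=1$, and let an irreducible Hermitian polynomial $\psi$ divide $u=(w-\partial_z)^kF\ne0$. After a magnetic translation and a rotation, one of the following holds:

1) $F$ is a polynomial and $\psi$ is a multiple of $zw-t$, with $t$ real and nonzero. No rotation is needed in this case.

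2) $\psi$ is a multiple of $w-z-v_0$ for a constant $v_0$, and $F=e^{z^2/2}G$, where $G$ solves a homogeneous linear differential equation of order $k$ with constant coefficients.
\end{theorem}

\begin{proof}
Let $C=\{\psi=0\}\subset\C^2$. This curve is invariant under $(z,w)\mapsto(\bar w,\bar z)$, and every polynomial that is bounded on $C$ is constant on $C$. At the points of $C$,
\begin{equation}\label{roots}
\sum_{l=0}^k\binom kl(-1)^lF^{(l)}(z)\,w^{k-l}=0 .
\end{equation}

Suppose first that $F$ is a polynomial. Then $F^{(l)}/F=O(|z|^{-l})$, so by (\ref{roots}) the function $zw$ is bounded on the part of $C$ where $|z|$ is large. By symmetry it is also bounded where $|w|$ is large. Hence $zw=t$ on $C$, and symmetry shows that $t$ is real and nonzero. This is case 1).

Suppose next that $F$ is transcendental. By (\ref{WV}), $u(z_j,\lambda_jw)/(\lambda_j^kF(z_j))$ tends to $(w-1)^k$. So all the roots of $\psi(z_j,\cdot)$ are $\lambda_j(1+o(1))$. By $(*)$,
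\begin{equation}\label{branch}
w=cz^\alpha(1+o(1))\qquad\text{on } C \text{ as } z\to\infty,
\end{equation}
where $c\ne0$. Also $\alpha\ge0$, because $|\lambda_jz_j|\to\infty$.

If $\alpha=0$, we apply $\tau_{\bar c}$. On the new curve $w\to0$ as $z\to\infty$, which is incompatible with (\ref{branch}). So the new $F$ is not transcendental, and we are in case 1).

Let $\alpha\ge1$. By symmetry, $z=\bar cw^\alpha(1+o(1))$ on $C$ as $w\to\infty$. Hence $\alpha=1$ and $|c|=1$, and $w$ is bounded on any part of $C$ where $z$ is bounded. After a rotation $c=1$, so $v=w-z$ is $o(|z|)$ on $C$. Write $F=e^{z^2/2}G$. Now $u/k!$ is the coefficient of $s^k$ in
\[
e^{sw}F(z-s)=e^{z^2/2}\,e^{sv+s^2/2}\,G(z-s).
\]
Therefore
\begin{equation}\label{gauge}
u=e^{z^2/2}\sum_{l=0}^k\binom kl(-1)^lh_{k-l}(v)\,G^{(l)}(z),
\end{equation}
where $h_m$ is a monic polynomial of degree $m$.

We claim that the quotients $G^{(l)}/G$, $l\le k$, are bounded along some sequence $z_j\to\infty$. This is clear if $G$ is a polynomial. Otherwise apply (\ref{WV}) to $G$. If $|\lambda_j|\to\infty$, then by (\ref{gauge}) all the values of $v$ on $C$ above $z_j$ are $\lambda_j(1+o(1))$. Then $(*)$ gives an integer exponent which is at least $1$, contradicting $v=o(|z|)$. So a subsequence of the $\lambda_j$ is bounded, and the claim follows.

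By the claim and (\ref{gauge}), all the values of $v$ on $C$ above $z_j$ stay bounded. A Puiseux series is either bounded at infinity or tends to infinity, so $v$ is bounded on $C$. Thus $v$ equals a constant $v_0$ on $C$. Setting $v=v_0$ in (\ref{gauge}) gives the differential equation for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
By Proposition \ref{link} there is a nonzero $u=u_k$ with $S(f)\subset Z(u)$ and $\tilde u\in L^p$. Decompose $Z(u)$ as in Proposition \ref{algebraic}. If $m=0$, then $Z(u)=V$ has no limit point. So let $m\ge1$.

Case 2) of Theorem \ref{curves} cannot occur. To see this, note that rotations and magnetic translations preserve the condition $\tilde u\in L^p$, by (\ref{magnetic}). In case 2), $G$ is an exponential polynomial, and by (\ref{gauge})
\[
|\tilde u(x+iy)|=e^{-y^2}|g_y(x)|,
\]
where each $g_y$ is an exponential polynomial in $x$. A nonzero $g_y$ is not in $L^p(\R)$, because the finite dimensional span of its translates contains an exponential. By Fubini's theorem we would get $u=0$.

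Hence each $\psi_i$ is a multiple of $(z-b_i)(w-\bar b_i)-t_i$, and $e^{-\bar b_iz}F(z+b_i)$ is a polynomial. The latter can hold for only one point $b_i$, so the circles $Z(\psi_i)$ with $t_i>0$ are concentric; for $t_i<0$ the set $Z(\psi_i)$ is empty. Move the center to the origin. Then $u$ is a polynomial, so $V$ is finite. Since $S(f)$ is an intersection of zero sets of real analytic functions, it either contains a given circle or meets it in a finite set. This proves the first assertion.

For the radii we use the identities
\[
(w-\partial_z)^kz^l=
\begin{cases}
(-1)^kk!\,z^{l-k}L_k^{l-k}(zw),& l\ge k,\\
(-1)^ll!\,w^{k-l}L_l^{k-l}(zw),& l\le k .
\end{cases}
\]
By Lemma \ref{circular}, each of our circles lies in the zero set of one of these polynomials, which gives (\ref{radii}). Conversely, a circle satisfying (\ref{radii}) lies in a Hermite set, and Proposition \ref{link} applies.
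\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section we fix a nonzero $u\in\cL_k$, and a Hermitian polynomial $\psi$ of partial degree $d\ge1$ which divides $u$ and has a nondegenerate leading term. We write $\bF=(F_\alpha)_{|\alpha|=k}$ for the vector of coefficients in (\ref{level}), and we assume that $|\bF(z)|\le Ce^{|z|^2/2}$. Let
\[
\Psi=\psi_{d,0}+\psi_{d,1}+\cdots+\psi_{d,d}
\]
be the part of $\psi$ of degree $d$ in $z$.

Comparing the coefficients of the monomials in $w$, the equation
\begin{equation}\label{cramer}
\lambda\cdot\partial_w\psi_{d,d}(\theta,w)=-\psi_{d,d-1}(\theta,w)
\end{equation}
becomes a linear system for $\lambda\in\C^n$. By nondegeneracy, some $n$ of its equations have a determinant $\Delta(\theta)$ which is not identically zero. Let $\Omega=\{\Delta\ne0\}$, a connected and dense open set, and let $c(\theta)$ be the solution of these $n$ equations. The map $c$ is rational, homogeneous of degree $0$, and holomorphic on $\Omega$.

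We shall use the following facts, cf. \cite[Theorem 4.1.9]{Horm83}. Let $h_j$ be subharmonic functions on $\C^n$ which are locally uniformly bounded above. Unless they tend to $-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $h\not\equiv-\infty$. Along that subsequence,
\begin{equation}\label{hartogs}
\limsup_j\,\sup_K(h_j-\phi)\le\sup_K(h-\phi)
\end{equation}
for every compact set $K$ and every continuous function $\phi$.

We apply this to
\[
h_j(x)=\nu_j^{-1}\log|\bF(t_jx)|,\qquad t_j\to\infty,
\]
in two situations:
\[
{\rm (I)}\quad \nu_j/t_j\to\infty,\qquad\qquad {\rm (II)}\quad \nu_j=t_j .
\]
In the next two lemmas the $h_j$ are assumed to be locally uniformly bounded above and to converge to $h$ as just described. The use of test functions is borrowed from the theory of viscosity solutions \cite{CrLi83}. For a real function $\phi$ we write $\partial\phi=(\partial\phi/\partial z_1,\dots,\partial\phi/\partial z_n)$, so that $d\phi(\zeta)=\re(2\partial\phi\cdot\zeta)$.

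\begin{lemma}\label{touch}
Let $\phi$ be a real $C^1$ function near $\theta\in\Omega$, suppose that $h-\phi$ has a local maximum at $\theta$, and set $\lambda=2\partial\phi(\theta)$. In case {\rm (I)} we have $\lambda=0$. In case {\rm (II)} we have
\[
\Psi(\theta,w)=\psi_{d,d}(\theta,w-\lambda)\quad\text{for all } w,
\]
and in particular $\lambda=c(\theta)$.
\end{lemma}

\begin{proof}
Note that $h(\theta)>-\infty$. Adding $|x-\theta|^2$ to $\phi$, we may assume that the maximum is strict on a closed ball $K$ centered at $\theta$. Let $x_j$ maximize $h_j-\phi$ on $K$. Averaging over small balls centered at $\theta$ and using the sub-mean value property of $h$, we get
\[
\liminf_j\,(h_j-\phi)(x_j)\ge(h-\phi)(\theta).
\]
Now (\ref{hartogs}), applied to $K$ minus a small open ball about $\theta$, shows that $x_j\to\theta$.

Put $z_j=t_jx_j$, $\rho_j=t_j/\nu_j$, and
\[
\mathbf G_j(\zeta)=\bF(z_j+\rho_j\zeta)/|\bF(z_j)| .
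\]
Since $z_j+\rho_j\zeta=t_j(x_j+\zeta/\nu_j)$, the choice of $x_j$ gives
\[
\log|\mathbf G_j(\zeta)|\le\nu_j\big(\phi(x_j+\zeta/\nu_j)-\phi(x_j)\big)\longrightarrow\re(\lambda\cdot\zeta),
\]
locally uniformly in $\zeta$. By the theorems of Montel and Liouville, a subsequence of the $\mathbf G_j$ converges to $e^{\lambda\cdot\zeta}\mathbf v$, where $\mathbf v=(v_\alpha)$ is a unit vector. Hence, by (\ref{level}),
\[
\frac{\rho_j^k\,u(z_j,w/\rho_j)}{|\bF(z_j)|}=\sum_{|\alpha|=k}\big[(w-\partial_\zeta)^\alpha G_{j,\alpha}\big](0)\longrightarrow\sum_{|\alpha|=k}v_\alpha(w-\lambda)^\alpha .
\]
The polynomial in $w$ on the left is divisible by
\[
t_j^{-d}\rho_j^d\,\psi(z_j,w/\rho_j)=\sum_{i,l\le d}t_j^{i-d}\rho_j^{d-l}\,\psi_{i,l}(x_j,w).
\]
These divisors converge to a polynomial $Q(w)$. In case (I) we have $Q=\psi_{d,d}(\theta,\cdot)$, and in case (II) we have $Q=\Psi(\theta,\cdot)$. In both cases $Q\ne0$.

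The quotients have bounded degree and bounded coefficients, so $Q$ divides $\sum v_\alpha(w-\lambda)^\alpha$. A factor of a nonzero homogeneous polynomial is homogeneous, so $Q$ is homogeneous in $w-\lambda$. Its part of highest degree is $\psi_{d,d}(\theta,w)$. Therefore
\[
Q(w)=\psi_{d,d}(\theta,w-\lambda).
\]
Finally, compare the terms of degree $d-1$. In case (I) we get $\lambda\cdot\partial_w\psi_{d,d}(\theta,w)=0$, so $\lambda=0$. In case (II) we get (\ref{cramer}), so $\lambda=c(\theta)$.
\end{proof}

\begin{lemma}\label{gradient}
The function $h$ is of class $C^1$ on $\Omega$. There $2\partial h=\gamma$, where $\gamma=0$ in case {\rm (I)} and $\gamma=c$ in case {\rm (II)}.
\end{lemma}

\begin{proof}
Fix a compact set $K\subset\Omega$ and $\varepsilon>0$. Choose $r>0$ so that, for every $x_0\in K$, the closed ball of radius $r$ about $x_0$ lies in $\Omega$ and $|\gamma-\gamma(x_0)|<\varepsilon$ on it. Let $\beta$ be a smooth nondecreasing function on $[0,r)$ which vanishes on $[0,r/2]$ and tends to $\infty$ at $r$. Set
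\[
\phi(x)=\re\big(\gamma(x_0)\cdot(x-x_0)\big)+\varepsilon|x-x_0|+\beta(|x-x_0|).
\]
Then $h-\phi$ attains a finite maximum at some point $\theta$ of the open ball. If $\theta\ne x_0$, Lemma \ref{touch} gives
\[
|\gamma(\theta)-\gamma(x_0)|=\varepsilon+\beta'(|\theta-x_0|)\ge\varepsilon,
\]
which is false. So $\theta=x_0$. Thus $h(x_0)$ is finite, and
\[
h(x)\le h(x_0)+\re\big(\gamma(x_0)\cdot(x-x_0)\big)+\varepsilon|x-x_0|\qquad\text{for } |x-x_0|\le r/2 .
\]
When $x\in K$ we can exchange $x$ and $x_0$, which gives the opposite inequality with $-2\varepsilon$ in place of $\varepsilon$. Since $K$ and $\varepsilon$ are arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{center}
The map $\bF$ is of exponential type, and there is a $c_0\in\C^n$ such that $\Psi(z,w)=\psi_{d,d}(z,w-c_0)$.
\end{proposition}

\begin{proof}
Let $m(t)=\log\max_{|z|\le t}|\bF(z)|$, so that $m(t)\le Ct^2$ for $t\ge1$. Suppose that $\limsup_{t\to\infty}m(t)/t=\infty$. As in the construction of P\'olya peaks, choose $t_j\ge1$ at which
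\[
A_j=\max_{t\ge1}\frac{m(t)}{t+t^3/j}
\]
is attained. Then $A_j\to\infty$, and hence $t_j\to\infty$. With $\nu_j=m(t_j)\ge A_jt_j$ we are in case (I). The maximality of $A_j$ gives
\[
h_j(x)\le\max\{1/t_j,\,|x|,\,|x|^3\},\qquad\max_{|x|\le1}h_j(x)=1 .
\]
So a subsequence converges to a subharmonic function $h$. By Lemma \ref{gradient}, $h$ is constant on $\Omega$, and hence everywhere. The upper bound near the origin shows that this constant is at most $0$, while (\ref{hartogs}) shows that it is at least $1$. This contradiction proves that $m(t)\le Ct$ for $t\ge1$.

Now take $\nu_j=t_j=j$. The $h_j$ are locally uniformly bounded above, and $\max_{|x|\le1}h_j\ge m(1)/j$. So a subsequence converges to a subharmonic function $h$, and we are in case (II). By Lemma \ref{gradient}, $c=2\partial h$ on $\Omega$. Thus the holomorphic form $c\cdot dz$ is closed. Since $c$ is homogeneous of degree $0$, Euler's identity shows that $c$ is the gradient of the rational function $\Phi(z)=c(z)\cdot z$. It follows that $h-\re\Phi$ is constant on $\Omega$.

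The function $h$ is locally bounded above on $\C^n$, so $\Phi$ has no poles. Being homogeneous of degree one, $\Phi$ is linear, and $c$ is a constant $c_0$. Finally, Lemma \ref{touch} applies with $\phi=\re\Phi$ at every $\theta\in\Omega$, and it yields the asserted identity.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
Suppose that $M\subset S(f)$ for some nonzero $f\in L^p(\C^n)$. By Proposition \ref{link}, $M\subset Z(u)$ for a nonzero $u=u_k\in\cL_k$. By Proposition \ref{algebraic}, $M$ is algebraic and its defining polynomial $\psi$ divides $u$. This proves 1).

If $f$ is rapidly decreasing, then $u\in\cS_k$, and Proposition \ref{key} gives $\psi_{d,d}\ne0$. In that case $\psi$ has total degree $2d$. This proves 2).

Assume now that $\psi_{d,d}$ is nondegenerate. Let $c_0$ be given by Proposition \ref{center}, and set $b=\bar c_0$. The function $\tau_bu\in\cL_k$ has coefficients of exponential type, so it belongs to $\cS_k$. It is divisible by the Hermitian polynomial
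\[
\psi^b(z,w)=\psi(z+b,w+\bar b),
\]
whose part of degree $d$ in $z$ is $\Psi(z,w+c_0)=\psi_{d,d}(z,w)$. Thus $\psi^b-\psi_{d,d}$ has degree less than $d$ in $z$. Being Hermitian, it also has degree less than $d$ in $w$. Since $R\psi_{d,d}=0$, the same two bounds hold for $R\psi^b$.

By Proposition \ref{key}, $R\psi^b=0$. By Lemma \ref{circular}, $Z(\psi^b)$ lies in a Hermite set, and hence so does $M\subset b+Z(\psi^b)$. The converse implication in 3) is part 3) of Proposition \ref{link}.
\end{proof}

\end{document}
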